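\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Positivity of Intersections and the Osgood Condition]
{Positivity of Intersections of Complex Curves\\ and the Osgood Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

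\begin{document}

\begin{abstract}
We find the exact regularity of an almost complex structure under which its
complex curves intersect as algebraic curves do. Let $\omega$ be the modulus of
continuity of the structure, subject to a mild regularity assumption. In real
dimension four, intersections are always isolated and positive, cusps included,
if and only if $\omega$ satisfies the Osgood condition
$\int_0dt/\omega(t)=\infty$. The same condition governs half-discs touching on a
totally real surface, and it yields the Adjunction Formula. In dimension six and
higher the threshold is different: intersections are always isolated if and only
if $\int_0dt/(\omega(t)|\log t|^{1/2})=\infty$. Thus log-Lipschitz structures
obey positivity in dimension four and can violate unique continuation in
dimension six. We also prove that in every H\"older structure a non-constant
complex curve is a branched immersion, up to a totally real boundary.
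\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Positivity of intersections}
Let $(X,J)$ be an almost complex manifold of real dimension $2n$. We write
$\Delta_r$ for the disc $\{|\zeta|<r\}$ in the plane of $\zeta=x+iy$, and put
$\Delta=\Delta_1$, $\Delta^+=\Delta\cap\{y\ge0\}$. A map $u$ of class
$\calc^0\cap W^{1,2}$ is $J$-holomorphic if $\partial_xu+J(u)\partial_yu=0$. A
half-disc $u:\Delta^+\to X$ is \emph{attached} to a totally real $n$-dimensional
submanifold $W$ if it sends the edge $(-1,1)$ to $W$. If $J\in\calc^\alpha$ and
$W\in\calc^{1,\alpha}$ with $0<\alpha<1$, then discs and attached half-discs are
of class $\calc^{1,\alpha}$, the latter up to the edge, see \cite{ISu}. By
Theorem \ref{holder} below, a non-constant one has the form
\begin{equation}\label{normal}
u(\zeta)=v\zeta^\mu+O(|\zeta|^{\mu+\beta}),\qquad
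du=\mu v\zeta^{\mu-1}d\zeta+O(|\zeta|^{\mu-1+\beta})
\end{equation}
in a chart with $u(0)=0$ and $J(0)=\Jst$. Here $v\ne0$ and $\beta>0$. The integer
$\mu\ge1$ is the \emph{order} of $u$ at zero, $\cc v$ is its \emph{tangent line},
and zero is a \emph{cusp} if $\mu\ge2$.

Let $u_1,u_2$ be discs of orders $\mu_1,\mu_2$ with $u_1(0)=u_2(0)$. They
\emph{define the same germ} if $u_2(\zeta^{\mu_1})=u_1(\psi(\zeta)^{\mu_2})$ for
a local diffeomorphism $\psi$ fixing zero. Their intersection is
\emph{isolated} if $(0,0)$ is an isolated solution of $u_1(a)=u_2(b)$, and then it
has a topological index. For two half-discs the \emph{boundary index} of
\cite{Iv} is the intersection index of their extensions by the reflection
$\overline{u_k(\bar\zeta)}$, in a chart where $W=\rr^2$ and $J(0)=\Jst$.

We ask how much regularity of $J$ is needed for these indices to exist and be
positive. The answer lies between the Lipschitz and the H\"older classes, so we
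use the following scale.

\begin{defi}\label{adm}
A modulus of continuity $\omega$ is \emph{admissible} if
$\omega(t)=t\,\Omega(\log\frac1t)$ for $0<t\le1$, where
$\Omega:[0,\infty)\to[1,\infty)$ is of class $\calc^1$ and
\[
0\le\Omega'(\sigma)\le\frac{q}{q+\sigma}\,\Omega(\sigma)
\qquad\text{for some }q\ge1 .
\]
We write $J\in\calc^\omega$ if locally $|J(p)-J(p')|\le C\omega(|p-p'|)$. The
class $\calc^{1,\omega}$ is defined by the same condition on first derivatives.
\end{defi}

Up to equivalence, admissible moduli include $t|\log t|^\gamma$ with $\gamma\ge0$,
and its products with positive powers of iterated logarithms. Our main result is
the following.

\begin{thm}\label{main}
Let $\omega$ be admissible and satisfy the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}
Let $\dim_\rr X=4$ and $J\in\calc^\omega$.

\smallskip
{\rm i)} Let $u_1,u_2$ be non-constant $J$-holomorphic discs with $u_1(0)=u_2(0)$
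which do not define the same germ. Then their intersection is isolated and has
index at least $\mu_1\mu_2$. Equality holds if and only if the tangent lines are
distinct.

\smallskip
{\rm ii)} Let $u_1,u_2$ be $J$-holomorphic half-discs of order one with
$u_1(0)=u_2(0)$, attached to a totally real surface $W\in\calc^{1,\omega}$.
Suppose that the vectors $\partial_xu_k(0)$ do not have opposite directions and
that the half-discs do not coincide near zero. Then their intersection is
isolated, their edges have a finite integer order of contact $\nu\ge1$, and the
boundary index equals $\nu$. It equals one exactly when the intersection is
transverse.

\smallskip
Conversely, let $\omega$ be admissible and violate \eqref{osgood}. Then both
statements fail for some $J\in\calc^\omega$: an isolated intersection of two
embedded discs, or half-discs, can have index zero, and two of them can coincide
on an open set and then separate.
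\end{thm}

\begin{rema}
{\bf a)} Positivity of intersections goes back to Gromov \cite{G}. It was proved
by McDuff \cite{McD} for smooth $J$ and by Micallef and White \cite{MW} for
$J\in\calc^2$. The hypothesis was weakened by Sikorav \cite{S} and brought down to
Lipschitz continuity by Ivashkovich and Shevchishin \cite{IS}, which is the best
result known to us. Unique continuation for pairs of curves is known to fail for
H\"older structures, see \cite{IPR,IS}.

\smallskip\noindent{\bf b)} Condition \eqref{osgood} is the classical criterion
for uniqueness in ordinary differential equations. It holds for log-Lipschitz
structures. These include the Zygmund class and, by \cite{BW}, the critical Sobolev
class $W^{2,4}$.

\smallskip\noindent{\bf c)} The boundary index is studied in \cite{Iv} for
$J\in\calc^{1,\alpha}$ and $W\in\calc^{2,\alpha}$, and that paper was our starting
point. Theorem 1 there is stated for opposite tangent vectors as well. Example
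\ref{opposite} shows that this case has to be excluded, even for $\Jst$ and
$W\in\calc^\infty$. Intersections at boundary cusps are not treated here.
\end{rema}

\subsection{Higher dimensions}
For $n\ge3$ there is no index, but one can still ask whether intersections are
isolated. It turns out that the Osgood condition is no longer sufficient.

\begin{thm}\label{high}
Let $n\ge3$ and let $\omega$ be admissible. If
\begin{equation}\label{ko}
\int_0^{1/2}\frac{dt}{\omega(t)\sqrt{\log(1/t)}}=\infty
\end{equation}
and $J\in\calc^\omega$, then two non-constant $J$-holomorphic discs with
$u_1(0)=u_2(0)$ either define the same germ or have an isolated intersection.

If \eqref{ko} fails, then for some $J\in\calc^\omega$ near the origin of
$\rr^{2n}$ there are two embedded $J$-holomorphic discs which coincide for $x\ge0$
and are disjoint for $x<0$.
\end{thm}

For $\omega=t|\log t|^\gamma$ the exact range is therefore $\gamma\le1$ in
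dimension four and $\gamma\le\frac12$ in all higher dimensions.

\subsection{The order of vanishing in H\"older structures}
A single curve needs much less regularity than a pair of curves.

\begin{thm}\label{holder}
Let $J\in\calc^\alpha$ for some $0<\alpha<1$, in any dimension. Then every
non-constant $J$-holomorphic disc has the form \eqref{normal} at each of its
points. So does every non-constant half-disc attached to a totally real
$W\in\calc^{1,\alpha}$, at the points of the edge as well. In particular the
critical set and the fibres of such a map are discrete.
\end{thm}

\begin{rema}
For Lipschitz $J$ this is proved in \cite{IS} and, at the boundary, in \cite{Iv}.
Rosay \cite{R} showed for $\alpha\ge\frac12$ that a disc which is constant on an
open set is constant. To our knowledge that statement was open for
$\alpha<\frac12$, and the discreteness of fibres was open for every $\alpha<1$.
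\end{rema}

\subsection{Adjunction Formula}
Let $X,J,W$ be as in Theorem \ref{main}, with $W$ orientable and closed in $X$. Let
$\Sigma$ be a compact connected Riemann surface, possibly with boundary, and let
$u:\Sigma\to X$ be $J$-holomorphic with $u^{-1}(W)=\partial\Sigma$. For closed
curves we take $W=\varnothing$. Assume that $u$ is \emph{primitive}: no two
disjoint non-empty open sets have the same image. Put $M=u(\Sigma)$.

Assume also that some continuous $1$-form $\vartheta$ on $W$ is positive on the
velocity of $u|_{\partial\Sigma}$. This excludes boundary cusps and opposite
tangent vectors. Let $V$ be a vector field spanning $\ker\vartheta$ near
$u(\partial\Sigma)$. We define $M\cdot M$ as the intersection number of $M$ with a
small push-off which moves the boundary in the direction $JV$. For closed curves
this is the homological self-intersection. Let $\boldsymbol\mu(M)$ be the Maslov
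index of $(u^*TX,u^*TW)$. For closed curves it equals $2c_1(X)[M]$.

\begin{thm}\label{adj}
Under these assumptions $u$ has finitely many cusps and double points, and
\begin{equation}\label{adjf}
\chi(\Sigma)+M\cdot M-\tfrac12\boldsymbol\mu(M)
=\delta^{(b)}+2\delta^{(i)}+2\varkappa .
\end{equation}
Here $\delta^{(b)}$ and $\delta^{(i)}$ are the sums of the indices over unordered
pairs of distinct boundary, respectively interior, points with the same image,
and $\varkappa$ is the sum of the cusp indices \eqref{cuspind}. A cusp of order
$\mu$ has index at least $\mu(\mu-1)/2$. In particular the left hand side of
\eqref{adjf} is non-negative and vanishes only for embeddings.
\end{thm}

\begin{rema}
For closed curves and Lipschitz $J$ this is the Genus Formula of \cite{IS}. With
boundary, \eqref{adjf} has the shape of \cite[Theorem 3]{Iv}, with $2M\cdot M$ in
place of the self-intersection of the double. A related formula for smooth data
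appears in \cite{CE}.
\end{rema}

\subsection{The structure of the paper}
Everything reduces to showing that certain functions cannot vanish to infinite
order.

\smallskip\noindent{\sl 1.} Section 2 treats the inequality
$|\dbar u|\le C|u|^\alpha|\nabla u|$. We apply a Carleman estimate on a sequence of
shrinking discs, with a parameter that grows as $u$ becomes smaller.

\smallskip\noindent{\sl 2.} The difference $f$ of two curves satisfies roughly
$|\dbar f|\le C\omega(|f|)$. In dimension four $f$ is scalar and Section 3 uses its
Jacobian. In higher dimensions we use a Carleman weight solving a nonlinear
equation. Condition \eqref{ko} says that this weight does not blow up, as in the
criterion of Keller and Osserman \cite{Ke,O}.

\smallskip\noindent{\sl 3.} Sections 4 and 5 deduce the geometric statements.

\smallskip\noindent{\sl 4.} Section 6 contains the examples which prove sharpness.

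\section{Flat Functions and the Order of Vanishing}

Definition \ref{adm} implies that $\omega$ is non-decreasing, that $\omega(t)/t$
and $\Omega(\sigma)/(q+\sigma)^q$ are non-increasing, and hence that
\begin{equation}\label{props}
\Omega(2\sigma)\le2^q\Omega(\sigma),\qquad
\omega(at)\le a\big(1+\log\tfrac1a\big)^q\omega(t)\quad(0<a,t\le1).
\end{equation}
In particular $\Omega$ grows at most polynomially, and
$\calc^\omega\subset\calc^\alpha$ for all $\alpha<1$. We extend $\omega$ linearly
for $t\ge1$.

\subsection{The leading term}
Call a Lipschitz map $f:\Delta\to\cc^N$ \emph{flat} if
$\sup_{\Delta_r}|f|+\|\nabla f\|_{L^4(\Delta_r)}=O(r^\kappa)$ for every $\kappa$.

\begin{lem}\label{lead}
Let $\omega$ be admissible and $0<\alpha<1$. Let $f:\Delta\to\cc^N$ be Lipschitz,
with $f(0)=0$ and
\begin{equation}\label{ineq}
|\dbar f|\le C|\zeta|^\alpha|\nabla f|+C\omega(|f|)\qquad\text{a.e.}
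\end{equation}
Then either $f$ is flat, or $f=c\zeta^\nu+O(|\zeta|^{\nu+\beta})$ with $c\neq0$, an
integer $\nu\ge1$ and $\beta>0$.
\end{lem}

\begin{proof}
Fix an irrational $\gamma\in(0,\alpha)$. Suppose that $f=O(|\zeta|^\kappa)$ with
$\kappa=1+j\gamma$, as is true for $j=0$. By \eqref{props},
$\omega(|f|)\le Cr^{\kappa-1+\alpha}$ on $\Delta_{2r}$. Apply the
Calder\'on--Zygmund inequality
$\|\nabla(\eta f)\|_4\le C\|\dbar(\eta f)\|_4$ with a cut-off function $\eta$ on
$\Delta_{2r}$. For small $r$ the gradient term of \eqref{ineq} is absorbed, and we
get
\begin{equation}\label{l4}
\|\nabla f\|_{L^4(\Delta_r)}\le Cr^{\kappa-1/2},\qquad
\|\dbar f\|_{L^4(\Delta_r)}\le Cr^{\kappa+\gamma-1/2}.
\end{equation}
Let $k$ be the integer with $k<\kappa+\gamma<k+1$, and put
\[
R(\zeta)=\frac1\pi\int_{\Delta}\Big(\frac\zeta t\Big)^{k+1}
\frac{\dbar f(t)}{\zeta-t}\,dA(t).
\]
Split the integral into dyadic annuli in $t$ and use \eqref{l4} with H\"older's
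inequality. This gives $R=O(|\zeta|^{\kappa+\gamma})$. Since $R$ differs from the
Cauchy transform of $\dbar f$ by a polynomial, $f-R$ is holomorphic. If its order
at zero is less than $\kappa+\gamma$, the second alternative holds. Otherwise
$f=O(|\zeta|^{\kappa+\gamma})$ and we repeat the step. If the process never stops,
$f$ is flat by \eqref{l4}.
\end{proof}

\subsection{A weighted identity}
We pass to the cylinder by $\zeta=e^{-s-i\theta}$ and put
$L=\partial_s+i\partial_\theta$. On the cylinder, $\nabla$ and the $L^2$-norm
$\|\cdot\|$ refer to the variables $(s,\theta)$. Let $h(s)$ be a
$\calc^2$-function with $h'$ and $h''$ non-negative and bounded. Let $g$ vanish for
$s\le0$, and suppose that $v=e^hg\in W^{1,2}$.

With the symmetric operator $B=i\partial_\theta-h'$ we have
$e^hLg=\partial_sv+Bv$. On each circle
$\frac d{ds}\langle v,Bv\rangle
=2\re\langle\partial_sv,Bv\rangle-h''\langle v,v\rangle$. Integrating, first for
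smooth $v$ with compact support, we obtain
\begin{equation}\label{carl}
\|e^hLg\|^2=\|\partial_sv\|^2+\|Bv\|^2+\|\sqrt{h''}\,v\|^2 .
\end{equation}
We also have the pointwise bound
\begin{equation}\label{grad}
e^h|\nabla g|\le|\partial_sv|+|Bv|+2h'|v| .
\end{equation}

\subsection{H\"older structures}

\begin{prop}\label{flat0}
Let $u:\Delta\to\cc^n$ be flat and satisfy $|\dbar u|\le C|u|^\alpha|\nabla u|$
for some $\alpha>0$. Then $u$ vanishes near zero.
\end{prop}

\begin{proof}
On the cylinder $|Lu|\le C_0|u|^\alpha|\nabla u|$. Put
$m(a)=\sup_{s\ge a}|u|$, and suppose that $m=m(a)$ is positive and small. Let $\tau$
be the largest element of $\mathbb Z+\frac12$ with
$C_0m^\alpha(2+4\tau)\le\frac12$, and let $\delta=\tau^{-1/2}$. Then
$\delta\le Cm^{\alpha/2}$. Let $\eta(s)$ increase from $0$ to $1$ on
$[a,a+\delta]$, with $|\eta'|\le2/\delta$.

Apply \eqref{carl} and \eqref{grad} to $h=\tau s$ and $g=\eta u$. This is allowed
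because $u$ is flat. The eigenvalues of $B$ lie in $\mathbb Z+\frac12$, so
$\|v\|\le2\|Bv\|$. With $E=\|e^{\tau s}Lg\|$ we get
\[
\|v\|\le2E,\qquad \|e^{\tau s}\nabla g\|\le(2+4\tau)E .
\]
On the other hand $|Lg|\le C_0m^\alpha|\nabla g|+2m|\eta'|$. By the choice of
$\tau$ the first term is absorbed, and
$E\le C\delta^{-1/2}e^{\tau(a+\delta)}m$. Hence
\[
\|u\|_{L^2(s\ge a+2\delta)}\le C\delta^{-1/2}e^{-\tau\delta}m .
\]
Since $C_0m^\alpha$ is small, the Calder\'on--Zygmund inequalities in $L^2$ and
$L^4$ and the Sobolev embeddings bound $|u|$ at the centre of a disc of radius
$\delta$ by $C\delta^{-1}$ times its $L^2$-norm on that disc. Therefore, for small
$m$,
\[
m(a+3\delta)\le C\tau^{3/4}e^{-\sqrt\tau}\,m(a)\le\tfrac12m(a).
\]
Start from a large $a_0$ and iterate. Either $m$ vanishes after finitely many
steps, or we obtain a sequence with $m(a_j)\le2^{-j}m(a_0)$ and
$0<a_{j+1}-a_j\le C2^{-j\alpha/2}$. It has a finite limit, at which $m$ vanishes.
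\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
At an interior point take a chart with $u(0)=0$ and $J(0)=\Jst$, and put
$\mathcal J=J\circ u$. Then
\begin{equation}\label{lin}
\partial_xu+\mathcal J\partial_yu=0,\qquad \mathcal J\in\calc^\alpha,\qquad
|\mathcal J-\Jst|\le C|u|^\alpha .
\end{equation}
At a point of the edge we use the reflection of Ivashkovich and Shevchishin, see
\cite[Section 2]{Iv}. There is a $\calc^{1,\alpha}$-chart in which $W=\rr^n$ and
$J=\Jst$ along $W$, \cite[Proposition 2.1]{Iv}. For $y<0$ put
$u(\zeta)=\overline{u(\bar\zeta)}$ and
$\mathcal J(\zeta)e=-\overline{\mathcal J(\bar\zeta)\bar e}$. The extended map is
Lipschitz and satisfies \eqref{lin} on a full disc.

By Lemma \ref{lead} and Proposition \ref{flat0}, either $u$ vanishes near zero, or
$u=v\zeta^\mu+O(|\zeta|^{\mu+\beta})$ with $v\ne0$ and $0<\beta\le\alpha$. In the
second case $U_r(\zeta)=r^{-\mu}u(r\zeta)-v\zeta^\mu$ is $O(r^\beta)$ on $\Delta_2$,
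and $\partial_xU_r+\mathcal J(r\zeta)\partial_yU_r$ is $O(r^\alpha)$ in
$\calc^\alpha(\Delta_2)$. The Schauder estimate gives
\begin{equation}\label{scaled}
\big\|r^{-\mu}u(r\zeta)-v\zeta^\mu\big\|_{\calc^{1,\alpha}(\Delta)}\le Cr^\beta ,
\end{equation}
which implies \eqref{normal}. In particular $du\neq0$ on a punctured neighbourhood
of zero. So the set of points near which $u$ is constant is closed as well as open,
and it is empty for non-constant $u$.
\end{proof}

\section{Uniqueness Theorems for Non-Lipschitz $\dbar$-Inequalities}

In terms of $\Omega$, conditions \eqref{osgood} and \eqref{ko} read
\[
\int^\infty\frac{d\sigma}{\Omega(\sigma)}=\infty\qquad\text{and}\qquad
\int^\infty\frac{d\sigma}{\sqrt\sigma\,\Omega(\sigma)}=\infty .
\]
We may add $1+\sigma$ to $\Omega$ in the first case, and $\sqrt{1+\sigma}$ in the
second. The modulus stays admissible, and the integral still diverges. Indeed, a
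non-increasing integrable function is $o(1/\sigma)$. So if the new integral
converged, the added term would be $o(\Omega)$, and the old integral would converge
too.

\subsection{Scalar functions}
The scheme of the next proof comes from the analytic proofs of Reshetnyak's
theorem, see \cite{VM} and especially \cite{KO}, which covers $\omega(t)=t$.

\begin{prop}\label{scalar}
Let $\omega$ be admissible and satisfy \eqref{osgood}. Let $D$ be a disc,
$b\in L^p(D)$ with $p>2$, and let $f\in W^{1,4}(D,\cc)$ satisfy $|f|\le1$ and
\begin{equation}\label{sc}
|\dbar f|\le\tfrac12|\partial f|+b\,\omega(|f|)\qquad\text{a.e.}
\end{equation}
If $f\not\equiv0$, then its zeros are isolated and have positive index.
\end{prop}

\begin{proof}
We assume that $\Omega(\sigma)\ge\sigma$. Since
$\Jac f=|\partial f|^2-|\dbar f|^2$, inequality \eqref{sc} gives
\begin{equation}\label{jac}
|\nabla f|^2\le6\Jac f+16\,b^2\omega(|f|)^2 .
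\end{equation}
Put $Z=f^{-1}(0)$ and $G(t)=\int_t^1dr/\omega(r)$. By \eqref{osgood},
$G(0)=\infty$.

\smallskip\noindent{\sl Step 1. Almost every circle in $D$ with a given centre
misses $Z$.} For $t=e^{-\sigma}$ we have
\[
P(t):=\int_0^t\frac{r\,dr}{\omega(r)^2}=\int_\sigma^\infty\frac{d\ell}{\Omega(\ell)^2}
\le\int_0^\infty\min\Big\{\frac1{\Omega(\sigma)},\frac1\ell\Big\}^2d\ell
=\frac{2t}{\omega(t)} .
\]
Consider the Lipschitz form $\Theta=(P(|w|)-P(\eps))_+\,d\arg w$. It vanishes for
$|w|\le\eps$. For $|w|>\eps$ it satisfies $|\Theta|\le2/\omega(|w|)$ and
$d\Theta=\omega(|w|)^{-2}dA$. For $\eta\in\calc_0^\infty(D)$, Stokes' formula gives
$\int\eta^2f^*d\Theta=-\int2\eta\,d\eta\wedge f^*\Theta$. Together with \eqref{jac}
and the Cauchy--Schwarz inequality this yields
\[
\int_{\{|f|>\eps\}}\eta^2\frac{|\nabla f|^2}{\omega(|f|)^2}
\le C\int\big(|\nabla\eta|^2+\eta^2b^2\big),
\]
uniformly in $\eps$. So the gradients of the continuous functions
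$\Gamma_\eps=\min\{G(|f|)/G(\eps),1\}$ tend to zero in $L^2_{loc}$. These functions
tend to zero on the non-empty open set $D\setminus Z$. By the Poincar\'e inequality
they tend to zero in $W^{1,2}_{loc}$. A subsequence then tends to zero in $W^{1,2}$,
hence uniformly, on almost every circle with the given centre. Since
$\Gamma_\eps=1$ on $Z$, these circles miss $Z$.

\smallskip\noindent{\sl Step 2. Let $U\Subset D$ be bounded by finitely many
circles missing $Z$. If $d=\deg(f,U,0)\le0$, then $f$ has no zeros in $U$.} Put
$A_\lambda=U\cap\{G(|f|)>\lambda\}$. This is an open set containing $Z\cap U$. Let
$\lambda'>\lambda>\max_{\partial U}G(|f|)$. Let $\varrho(w)$ equal
$\omega(|w|)^{-2}$ where $\lambda<G(|w|)<\lambda'$, and zero elsewhere. The degree
formula gives
\[
\int_U\varrho(f)\Jac f=d\int_\cc\varrho\,dA\le0 .
\]
The function $T=\min\{(G(|f|)-\lambda)_+,\lambda'-\lambda\}$ has compact support in
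$U$. By \eqref{jac},
\[
\int_U|\nabla T|^2\le16\int_{A_\lambda}b^2\le C|A_\lambda|^{1-2/p}.
\]
The Sobolev inequality $\|T\|_2\le C\|\nabla T\|_1$ now gives
\[
|A_{\lambda'}|\le\frac{C}{(\lambda'-\lambda)^2}\,|A_\lambda|^{2-2/p}.
\]
Since $2-2/p>1$, Stampacchia's lemma \cite[Ch.~II, Lemma B.1]{KS} shows that
$|A_\lambda|=0$ for some finite $\lambda$. Then $A_\lambda$ is empty, and so is
$Z\cap U$.

\smallskip\noindent{\sl Step 3.} By Step 2 the degree on any such $U$ is
non-negative, and it is positive if $U$ contains a zero. Suppose that $U$ contains
$k$ distinct zeros. Surround them by small disjoint circles missing $Z$. Additivity
of the degree gives $k\le\deg(f,U,0)$. So the zeros are isolated, and each has
positive index.
\end{proof}

\begin{corol}\label{flat1}
Under \eqref{osgood}, a flat solution $f:\Delta\to\cc$ of \eqref{ineq} vanishes
near zero.
\end{corol}

\begin{proof}
For every integer $k\ge0$ the function $f_k=\zeta^{-k}f$ belongs to $W^{1,4}$ and
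vanishes at zero. By \eqref{ineq} and \eqref{props}, near zero
\[
|\dbar f_k|\le C|\zeta|^\alpha|\nabla f_k|
+C\Big(k|\zeta|^{\alpha-1}+\big(1+k\log\tfrac1{|\zeta|}\big)^q\Big)\omega(|f_k|).
\]
Hence Proposition \ref{scalar} applies to $f_k$ on a small disc. If $f$ does not
vanish near zero, it has an isolated zero there, of some index $\nu$. Then $f_\nu$
has an isolated zero of index $0$, a contradiction.
\end{proof}

\subsection{Vector functions}
Convex weights on the cylinder are used in \cite{KT}. Weights adapted to a modulus
of continuity, combined with a mollification of the coefficients, appear in
\cite{T}. Our weight is the following.

\begin{lem}\label{ode}
Let $\omega$ be admissible and satisfy \eqref{ko}, with
$\Omega(\sigma)\ge\sqrt\sigma$. For every $\tau\ge1$ the solution of
\[
h''=e^{-s/2}\,\Omega(h)^2,\qquad h(0)=h'(0)=\tau
\]
exists for all $s\ge0$ and has bounded derivative. Moreover $h'\le2\Omega(h)^2$.
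\end{lem}

\begin{proof}
Multiplying by $h'$ and integrating we get
$h'^2\le\tau^2+2h\Omega(h)^2\le3\Omega(h)^4$. This proves the last claim. On its
maximal interval of existence $h$ increases to infinity, so we can use $\log h$ as
time. Put $Y=h/h'$ and $Z=hh''/h'^2$. Then
\[
(\log h')^{\displaystyle\cdot}=Z,\qquad \dot Y=Y(1-Z),\qquad
\dot Z=Z\big(a-\tfrac12Y-2Z\big),
\]
where $a=1+2h\Omega'(h)/\Omega(h)$ lies in $[1,1+2q]$. The region
$\mathcal R=\{Y\ge4q+4,\ Z\le1\}$ is forward invariant, and $\dot Z\le-Z$ in it. If
the trajectory enters $\mathcal R$, then $Z$ is integrable. So $h'$ is bounded and
the solution is global.

Suppose that the trajectory never enters $\mathcal R$. We always have
$\dot Z\le(1+2q)Z$, and $\dot Y\ge Y/2$ as long as $Z\le\frac12$. Hence, for a
sufficiently small $z_0<\frac14$, every point with $Z\le z_0$ and $Y\ge\frac12$
leads into $\mathcal R$. So on our trajectory $Z\le z_0$ implies $Y<\frac12$, and
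then $\dot Z>0$. It follows that $Z$ is bounded below by a positive constant. This
means that
\[
h'\le Ce^{-s/4}\sqrt h\,\Omega(h).
\]
Thus $\int^\infty dh/(\sqrt h\,\Omega(h))<\infty$, contrary to \eqref{ko}.
\end{proof}

\begin{prop}\label{flat2}
Let $\omega$ be admissible and satisfy \eqref{ko}. Let $I(\zeta)$, $\zeta\ne0$, be
linear complex structures on $\rr^{2N}=\cc^N$ with
\begin{equation}\label{I}
\|I(r\,\cdot)-i\|_{\calc^{1/2}(\{1/2\le|\zeta|\le1\})}\le Cr^{1/2}
\end{equation}
for small $r$. If $f:\Delta\to\cc^N$ is flat and
\begin{equation}\label{vec}
|\partial_xf+I\partial_yf|\le C\omega(|f|),
\end{equation}
then $f$ vanishes near zero.
\end{prop}

\begin{proof}
We assume that $\Omega(\sigma)\ge\sqrt\sigma$ and take $h$ from Lemma \ref{ode}.
We work on the part $s\ge s_0$ of the cylinder. The large number $s_0$ and all
constants are independent of $\tau$.

The operator $\Phi=\frac12(\Id-iI)$ satisfies $\Phi I=i\Phi$. By \eqref{I}, the
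$\calc^{1/2}$-norm of $\Phi-\Id$ over $[s-1,s+1]$ is at most $Ce^{-s/2}$. Let $\Psi$
be the mollification of $\Phi$ at the variable scale $\rho(s)=\Omega(h(s))^{-2}\le1$.
We have $|\rho'|\le4$, because $\Omega'\le\Omega$ and $h'\le2\Omega(h)^2$. Therefore
\[
|\Psi-\Phi|\le Ce^{-s/2}/\Omega(h),\qquad |\nabla\Psi|\le Ce^{-s/2}\Omega(h),\qquad
|\Psi-\Id|\le\tfrac12 .
\]
On the cylinder \eqref{vec} becomes
$|\partial_sf+I\partial_\theta f|\le Ce^{-s}\omega(|f|)$. Distinguishing the cases
$|f|\ge e^{-2h}$ and $|f|<e^{-2h}$, we see that
\[
\omega(|f|)\le\Omega(2h)|f|+\omega(e^{-2h})\le C\Omega(h)|f|+Ce^{-h}.
\]
Consequently $g=\Psi f$ satisfies
\[
|Lg|\le Ce^{-s/2}\Big(\frac{|\nabla g|}{\Omega(h)}+\Omega(h)|g|+e^{-h}\Big).
\]

Let $\eta(s)$ increase from $0$ to $1$ on $[s_0,s_0+1]$, and put $v=e^h\eta g$.
Since $f$ is flat and $h$ grows linearly, $v\in W^{1,2}$. By \eqref{grad} and the
bound on $h'$,
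\[
e^h|L(\eta g)|\le Ce^{-s/2}\big(|\partial_sv|+|Bv|+\Omega(h)|v|+1\big)+Ce^h|\eta'| .
\]
Here $e^{-s/2}\Omega(h)=e^{-s/4}\sqrt{h''}$. So for large $s_0$ the first three terms
are absorbed in \eqref{carl}, and we are left with
$\|\sqrt{h''}\,v\|\le Ce^{h(s_0+1)}$. Now $h''\ge e^{-s/2}$, $h'\ge\tau$ and
$|g|\ge|f|/2$. Hence
\[
\int_{s\ge s_0+2}e^{-s/2}|f|^2\,ds\,d\theta\le Ce^{-2\tau}.
\]
It remains to let $\tau\to\infty$.
\end{proof}

\section{Comparison of Curves and Proof of the Main Theorems}

\subsection{Comparison of two discs}
In this section $J\in\calc^\omega$, where $\omega$ satisfies \eqref{osgood} if
$n=2$ and \eqref{ko} if $n\ge3$. As in \cite{MW,IS}, we compare two curves sheet by
sheet.

Let $u_1,u_2$ be discs of the same order $m$ with $u_k(0)=0$ and $J(0)=\Jst$, and
let $v_1,v_2$ be their leading coefficients in \eqref{normal}. Choose complex linear
coordinates $(z,w)\in\cc\times\cc^{n-1}$ with $z(v_k)\ne0$. After linear changes of
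the parameters we have $z(v_k)=1$. By \eqref{normal}, the root
$\phi_k=(z\circ u_k)^{1/m}$ can be chosen to be a local $\calc^1$-diffeomorphism with
$d\phi_k(0)=\Id$. For every $\xi$ with $\xi^m=1$ put
$\psi_\xi=\phi_1^{-1}\circ(\xi\phi_2)$, and define $f_\xi$ by
\[
u_2-u_1\circ\psi_\xi=(0,f_\xi).
\]
Near $(0,0)$, the equality $u_1(a)=u_2(b)$ holds if and only if $a=\psi_\xi(b)$ and
$f_\xi(b)=0$ for some $\xi$.

\begin{lem}[Comparison Lemma]\label{comp}
For each $\xi$, either $f_\xi$ vanishes near zero, or
\[
f_\xi(\zeta)=c_\xi\zeta^{\nu_\xi}+O(|\zeta|^{\nu_\xi+\beta})
\]
with $c_\xi\ne0$, $\beta>0$ and an integer $\nu_\xi\ge m$. One has $\nu_\xi=m$ if and
only if the tangent lines are distinct.
\end{lem}

\begin{proof}
Write $f=f_\xi$, $\psi=\psi_\xi$ and $J_1=J\circ u_1\circ\psi$. For $\zeta\ne0$ the
tangent plane of $u_1$ at $\psi(\zeta)$ is the graph of a real linear map
$S(\zeta):\cc\to\cc^{n-1}$. By \eqref{scaled} with $\alpha=\frac12$, the functions
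$S(r\,\cdot)$ are bounded in $\calc^{1/2}(\{1/2\le|\zeta|\le1\})$ uniformly for small
$r$.

The kernel of $N=dw-S\,dz$ is this tangent plane, so it is $J_1$-invariant. Hence
$NJ_1=IN$ for a complex structure $I(\zeta)$ on $\cc^{n-1}$. If $\iota$ is the
inclusion of $\{0\}\times\cc^{n-1}$, then $N\iota=\Id$ and
\[
I-i=N(J_1-\Jst)\iota .
\]
Since $J_1\in\calc^{1/2}$ and $J_1(0)=\Jst$, this gives \eqref{I}. Next,
$N\,d(u_1\circ\psi)=0$, so $df=N\,du_2$. Therefore
\[
\partial_xf+I\partial_yf=N(\partial_xu_2+J_1\partial_yu_2)
=N\big(J(u_1\circ\psi)-J(u_2)\big)\partial_yu_2 .
\]
The two points at which $J$ is evaluated are at distance $|f|$. So \eqref{vec}
holds, and with it \eqref{ineq} for $\alpha=\frac12$.

If $f$ is flat, it vanishes near zero by Corollary \ref{flat1} when $n=2$ and by
Proposition \ref{flat2} when $n\ge3$. Otherwise Lemma \ref{lead} gives the
expansion. The claims about $\nu_\xi$ follow from
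$f=(w(v_2)-w(v_1))\zeta^m+o(|\zeta|^m)$.
\end{proof}

\subsection{Interior intersections}
We prove Theorem \ref{main} (i) and the first part of Theorem \ref{high}. Apply
Lemma \ref{comp} to $u_1(\zeta^{\mu_2})$ and $u_2(\zeta^{\mu_1})$, which both have
order $m=\mu_1\mu_2$. If some $f_\xi$ vanishes near zero, the discs define the same
germ. Otherwise each $f_\xi$ has an isolated zero at the origin, so the intersection
is isolated.

Let $n=2$. In the parameters $t=\phi_k$ the two covers are $(t^m,g_k(t))$. Their
intersection index is the local degree of
\[
(a,b)\longmapsto\big(b^m-a^m,\ g_2(b)-g_1(a)\big).
\]
The preimages of $(0,\eps)$ lie on the punctured lines $a=\xi b$, along which the
first component is a holomorphic submersion. On such a line the second component
is $f_\xi\circ\phi_2^{-1}$, which has degree $\nu_\xi$. So the index of the covers is
$\sum_\xi\nu_\xi$. Passing to the covers multiplied the index by $m$. Hence
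\[
\ind(u_1,u_2)=\frac1m\sum_{\xi^m=1}\nu_\xi\ \ge\ m=\mu_1\mu_2 ,
\]
with equality exactly when the tangent lines are distinct.\qed

\subsection{Boundary intersections}\label{bdry}
We prove Theorem \ref{main} (ii). Take a $\calc^{1,\omega}$-chart in which
$W=\rr^2$ and $J(0)=\Jst$. In it $J$ is still of class $\calc^\omega$. The real
vectors $v_k=\partial_xu_k(0)$ do not have opposite directions. After a real linear
change of $(z,w)$ and positive rescalings of $\zeta$ we may therefore assume that
$z(v_1)=z(v_2)=1$.

The maps $\phi_k=z\circ u_k$ are real on the edge, and $d\phi_k(0)=\Id$. So they are
local diffeomorphisms of the closed upper half-plane. Define $f$ by
$u_2-u_1\circ\phi_1^{-1}\circ\phi_2=(0,f)$. It is real on the edge. The computation in
Lemma \ref{comp} shows that $f$ satisfies \eqref{ineq} on a half-disc. Its extension
$\tilde f$ by the reflection $\overline{f(\bar\zeta)}$ is Lipschitz and satisfies
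\eqref{ineq} on a disc.

The half-discs do not coincide, so Lemma \ref{lead} and Corollary \ref{flat1} give
$\tilde f=c\zeta^\nu+O(|\zeta|^{\nu+\beta})$ with $c\ne0$. Thus the intersection is
isolated, and $\nu$ is the order of contact of the edges. The reflected discs are
graphs over the $z$-plane whose difference, in the parameter of the second disc, is
$\tilde f$. Their intersection index is therefore $\nu$. Finally, $\nu=1$ if and only
if $v_1\ne v_2$.\qed

\section{Application: Adjunction Formula}

We prove Theorem \ref{adj}. With the Comparison Lemma in hand, the argument is the
usual count of intersections with a push-off, compare \cite{McD,MW}.

\smallskip\noindent{\sl Step 1. Finiteness.} By Theorem \ref{holder} there are
finitely many cusps, and they are interior. At a cusp of order $\mu$ apply Lemma
\ref{comp} to $u_1=u_2=u$, with the tangent line as the $z$-axis. Since $u$ is
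primitive, no $f_\xi$ with $\xi\ne1$ vanishes near zero. So $u$ is injective near the
cusp, and $\nu_\xi\ge\mu+1$. Define the \emph{cusp index} as
\begin{equation}\label{cuspind}
\frac12\sum_{\xi^\mu=1,\ \xi\ne1}(\nu_\xi-1)\ \ge\ \frac{\mu(\mu-1)}2 .
\end{equation}
The set of pairs $a\ne b$ with $u(a)=u(b)$ thus has no accumulation point on the
diagonal. It has none elsewhere by Theorem \ref{main}, because $a$ and $b$ are both
interior points or both boundary points. So this set is finite.

\smallskip\noindent{\sl Step 2. The push-off near the boundary.} Let $Y$ be a
continuous section of $u^*TX$ equal to $JV$ on $\partial\Sigma$, and let
$u_\eps=\exp_u(\eps Y)$. At a point $p\in u(\partial\Sigma)$ take a chart as in
\S\ref{bdry}, with $V(p)=(0,1)$ and $\vartheta_p=d\re z$. Near $p$ the set $M$
consists of finitely many graphs over the upper half-plane, and
$|\im w|\le C\im z$ on it. The push-off moves points by $\eps$ times a vector close to
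$(0,i)$. So for small $\eps>0$ neither of $u,u_\eps$ meets the boundary of the other.
Hence $M\cdot M$ is defined and does not depend on $Y$. For the same reason we may
assume that near each boundary double point the push-off is the translation by
$(0,i\eps)$.

Take two branches at such a point, with difference $f$ and boundary index $\nu$.
The intersections of each branch with the push-off of the other are the solutions
of $f=\pm i\eps$ in the upper half-disc. These correspond, with the same signs, to
the solutions of $\tilde f=i\eps$ in the whole disc. So the pair contributes $\nu$ to
$M\cdot M$.

\smallskip\noindent{\sl Step 3. Removing the cusps.} Near a cusp,
$u=(t^\mu,g(t))$ in the parameter $t=\phi_1$, where $dg=o(|t|^{\mu-1})$. Replace $g$
by $g+\lambda t\eta(t)$. Here $\eta$ is a radial cut-off function on a small disc, and
$\lambda>0$ is then chosen small. The new map is an immersion whose tangent planes
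are close to complex lines. Its new ordered double points are the pairs
$(t,\xi t)$ with $t\ne0$, $\xi\ne1$ and
\[
g(t)-g(\xi t)+\lambda(1-\xi)t\eta(t)=0 .
\]
The left hand side has total degree $\nu_\xi$ and a zero of index one at $t=0$. So
the new ordered double points have total index twice \eqref{cuspind}. Neither
$M\cdot M$ nor $\boldsymbol\mu(M)$ changes.

\smallskip\noindent{\sl Step 4. The count.} Let $e$ be the Euler number of the
normal bundle of the resulting immersion, relative to the section $V$ along the
boundary. The sections $V$ and $JV$ give the same number. The Maslov index is
additive, and that of $(T\Sigma,T\partial\Sigma)$ is $2\chi(\Sigma)$. So
$\boldsymbol\mu(M)=2\chi(\Sigma)+2e$. The intersections with the push-off which lie
near the diagonal contribute $e$, and the double points contribute as computed
above. Therefore
\[
M\cdot M=e+\delta^{(b)}+2\delta^{(i)}+2\varkappa .
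\]
Eliminating $e$ we obtain \eqref{adjf}.\qed

\section{Sharpness of the Conditions}

For a function $F(z,w)$ with values in $\cc^{n-1}$, let $J_F$ be the structure on
$\cc\times\cc^{n-1}$ whose $(1,0)$-forms are spanned by $dz$ and the components of
$dw-F\,d\bar z$. It is as regular as $F$. The map $z\mapsto(z,g(z))$ is
$J_F$-holomorphic if and only if $\dbar g=F(z,g)$.

\begin{exmp}[The converse in Theorem \ref{main}]
Let $n=2$ and $\int_0^1dt/\omega(t)<\infty$. Let $\varphi$ be the inverse of
$t\mapsto\int_0^tdr/\omega(r)$, extended by zero to the negative axis. Then
$\varphi\in\calc^1$ and $\varphi'=\omega(\varphi)$. Since $\omega$ is subadditive,
$F=z\,\omega(|w|)$ is of class $\calc^\omega$. The graphs of $g=0$ and of
\[
g_c(z)=\varphi(|z|^2-c),\qquad c\ge0,
\]
are $J_F$-holomorphic. The graph of $g_0$ meets $\{w=0\}$ only at the origin. The
index is zero because $g_0\ge0$. For $c>0$ the graph of $g_c$ meets $\{w=0\}$ exactly
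along the disc $|z|^2\le c$. All these functions are real, so the upper halves of
the graphs are attached to $\rr^2$, which is totally real near the origin. They give
the same counterexamples at the boundary.
\end{exmp}

The next example passes from one exponential solution to another, in the manner of
Pli\'s \cite{P}. As in \cite{R,CP}, consecutive solutions are placed in different
components. This is what is impossible for scalar functions.

\begin{exmp}[The converse in Theorem \ref{high}]
It suffices to treat $n=3$. Suppose that \eqref{ko} fails. By \eqref{props}, the
function $Q(\sigma)=(2\int_0^\sigma\Omega^2)^{1/2}$ is comparable to
$\sqrt\sigma\,\Omega(\sigma)$. So the equation $\sigma'=Q(\sigma)$ has a solution
$\sigma(x)$ which tends to infinity as $x\to0^-$. It satisfies
\[
\sigma''=\Omega(\sigma)^2,\qquad(\sqrt\sigma)'\asymp\Omega(\sigma).
\]
Define $x_k$ by $\sigma(x_k)=k^2$, and put $\ell_k(z)=k^2+\sigma'(x_k)(z-x_k)$. For
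$k\ge2$ the interval $|\sqrt\sigma-k|\le1$ has length at most $C/\Omega(k^2)$, and
$\sigma''\le C\Omega(k^2)^2$ on it. By Taylor's formula
\[
0\le\sigma(x)-\ell_k(x)\le C\qquad\text{on this interval.}
\]

Let $\eta$ be a cut-off function supported in $(-1,1)$ and equal to one on
$[-\frac12,\frac12]$. Let $e_k\in\cc^2$ be $(1,0)$ for odd $k$ and $(0,1)$ for even
$k$. For $z=x+iy$ with $x_2<x<0$ put
\[
g(z)=\sum_{k\ge2}\eta\big(\sqrt{\sigma(x)}-k\big)\,e^{-\ell_k(z)}\,e_k .
\]
At each point at most two terms are non-zero, they are orthogonal, and in one of
them the cut-off equals one. The exponentials are holomorphic. Hence
\[
e^{-\sigma}\le|g|\le Ce^{-\sigma},\qquad|\dbar g|\le C\Omega(\sigma)e^{-\sigma}.
\]
Moreover $\nabla g$ and $\nabla\dbar g$ are bounded by a power of $\sigma$ times
$e^{-\sigma}$. So $g$, extended by zero for $x\ge0$, is of class $\calc^1$. Put
\[
F(z,w)=\dbar g(z)\,\min\{1,e^{\sigma(x)}|w|\}\quad\text{for }x<0,\qquad
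F=0\quad\text{for }x\ge0 .
\]
By the same bounds $F$ is Lipschitz in $z$. For $t=|w-w'|$ we have
\[
|F(z,w)-F(z,w')|\le C\Omega(\sigma)\min\{e^{-\sigma},t\}\le C\omega(t),
\]
by the monotonicity of $\Omega$ if $t\le e^{-\sigma}$, and of $\omega$ otherwise. So
$J_F\in\calc^\omega$. Finally $F(z,0)=0$ and $F(z,g(z))=\dbar g(z)$. The graphs of $0$
and $g$ are therefore $J_F$-holomorphic. They coincide for $x\ge0$ and are disjoint
for $x<0$.
\end{exmp}

The last example explains the hypothesis on tangent vectors in Theorem
\ref{main} (ii).

\begin{exmp}\label{opposite}
Let $\varphi\in\calc_0^\infty(\rr)$ be real and equal to $e^{-1/x^2}\sin(1/x)$ near
zero. Its Cauchy integral defines holomorphic functions $f_\pm$ on the upper and
lower half-planes. They are smooth up to the real axis, where $f_+-f_-=\varphi$. The
surface
\[
W=\{(x,f_-(x)+t):x,t\in\rr\}\subset\cc^2
\]
is smooth and totally real. The holomorphic half-discs $(\zeta,f_+(\zeta))$ and
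$(-\zeta,f_-(-\zeta))$ are attached to $W$ and have opposite tangent vectors at zero.
Their edges meet exactly over the zeros of $\varphi$. So the edges have no common
arc, and yet the intersection at $\zeta=0$ is not isolated.
\end{exmp}

\end{document}
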